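\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathbf A}
\newcommand{\F}{\mathbf F}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\M}{\mathrm M}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of weighted Morrey estimates\\ for quasilinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the interior gradient estimates of Di Fazio and Nguyen in weighted Morrey spaces, including their two-weight estimate, for bounded weak solutions of $\dv\A(x,u,\nabla u)=\dv\F$. The field $\A$ is of $p$-Laplacian type, continuous in $u$, and of small mean oscillation in $x$. The proof solves one auxiliary Dirichlet problem in place of three and treats all $p>1$ at once. It needs no higher integrability, no two-parameter family of equations, and no two-weight theory of the maximal function. It also shows that the admissible oscillation in $x$ depends neither on the bound for $u$ nor on the modulus of continuity of $\A$ in $u$.
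\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns bounded weak solutions of
\begin{equation}\label{eq}
\dv\A(x,u,\nabla u)=\dv\F\quad\text{in }B_{10}\subset\R^n,\qquad n\ge1.
\end{equation}
Let $J\subset\R$ be a closed interval, possibly unbounded, and let $\A:B_{10}\times J\times\R^n\to\R^n$ be a Carath\'eodory map that is differentiable in its last variable away from the origin. Fix $1<p<\infty$, $\Lambda>0$, and a nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0+)=0$. For a.e.\ $x$, all $z,z'\in J$ and all $\xi,\xi'\in\R^n$ with $\xi\ne0$, we require
\begin{align}
\partial_\xi\A(x,z,\xi)\xi'\cdot\xi'&\ge\Lambda^{-1}|\xi|^{p-2}|\xi'|^2,\label{s1}\\
|\A(x,z,\xi)|+|\xi|\,|\partial_\xi\A(x,z,\xi)|&\le\Lambda|\xi|^{p-1},\label{s2}\\
|\A(x,z,\xi)-\A(x,z',\xi)|&\le\Lambda\,\omega(|z-z'|)\,|\xi|^{p-1}.\label{s3}
\end{align}
The datum $\F$ lies in $L^{p'}(B_{10};\R^n)$, where $p'=p/(p-1)$. A weak solution is a $J$-valued function $u\in W^{1,p}_{loc}(B_{10})$ that satisfies \eqref{eq} in the sense of distributions.

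When $\A$ does not depend on $z$, gradient estimates follow from the perturbation method of Caffarelli and Peral \cite{CP}; see \cite{MP} for weighted and Morrey spaces. Dependence on $z$ destroys the scaling on which that method relies. Nguyen and Phan \cite{NP} restored it by embedding \eqref{eq} in a family with two parameters, and obtained $L^q$ estimates for fields that are Lipschitz in $z$. Byun, Palagachev and Shin \cite{BPS} allowed H\"older dependence, and Phan \cite{Ph} treated BMO solutions. Di Fazio and Nguyen \cite{DN} reached an arbitrary modulus $\omega$ and weighted Morrey spaces. Nguyen \cite{N} extended their argument to the boundary.

Our aim is a simpler proof of the main results of \cite{DN}. To state them, recall that a weight is a locally integrable function on $\R^n$ that is positive a.e. The classes $A_s$, $1<s<\infty$, and $A_\infty$ are defined by the finiteness of
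\[
[w]_{A_s}=\sup_B\,\av{w}{B}\av{w^{1-s'}}{B}^{s-1}\qquad\text{and}\qquad
[w]_{A_\infty}=\sup_B\,\av{w}{B}\exp\av{\log w^{-1}}{B},
\]
where $B$ ranges over balls and $\av{\cdot}{B}$ is the Lebesgue average. We write $dw=w\,dx$ and $w(E)=\int_Edw$. For a positive function $\varphi$ on the set of balls and a bounded open set $U$, put
\[
\|h\|_{\calM^{q,\varphi}_w(U)}=\sup_{y\in U,\ 0<r\le\diam U}
\Big(\frac{\varphi(B_r(y))}{w(B_r(y))}\int_{B_r(y)\cap U}|h|^q\,dw\Big)^{1/q}.
\]
We say that $\varphi\in\mathcal B_\alpha$ if, for some constant $C$,
\begin{equation}\label{Balpha}
\varphi(B_r(y))\le C(r/\rho)^\alpha\varphi(B_\rho(y))\qquad\text{for all }y\in\R^n,\ 0<r\le\rho .
\end{equation}
The centered maximal operator is $\M$, and $\M_Uh=\M(h\chi_U)$. Finally, fix $M_0>0$, let $\bar\A_B(z,\xi)=\av{\A(\cdot,z,\xi)}{B}$, and set
\[
\Theta_B(\A)=\sup_{z\in J\cap[-M_0,M_0]}\fint_B\sup_{\xi\ne0}\frac{|\A(x,z,\xi)-\bar\A_B(z,\xi)|}{|\xi|^{p-1}}\,dx .
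\]
The smallness condition in $x$ is
\begin{equation}\label{small}
\Theta_{B_\rho(y)}(\A)\le\delta\qquad\text{for all }y\in B_{3/2},\ 0<\rho\le\tfrac15 .
\end{equation}

\begin{theorem}\label{thm:morrey}
Let $\A$ satisfy \eqref{s1}--\eqref{s3}. Let $q\ge p$, $w\in A_\infty$, $\alpha>0$, and $\varphi\in\mathcal B_\alpha$ with $\sup_{y\in B_1}\varphi(B_2(y))<\infty$. There is $\delta=\delta(n,p,q,\Lambda,\alpha,[w]_{A_\infty})>0$ such that, under \eqref{small}, every weak solution of \eqref{eq} with $|u|\le M_0$ in $B_2$ satisfies
\begin{equation}\label{est1}
\|\nabla u\|_{\calM^{q,\varphi}_w(B_1)}\le C\Big(\|\nabla u\|_{L^p(B_2)}
+\big\|\M_{B_{10}}(|\F|^{p'})\big\|^{1/p}_{\calM^{q/p,\varphi}_w(B_{10})}\Big),
\end{equation}
where $C=C(n,p,q,\Lambda,\omega,M_0,\alpha,\varphi,[w]_{A_\infty})$.
\end{theorem}

\begin{theorem}[two weights]\label{thm:two}
In the setting of Theorem~\ref{thm:morrey}, and with the same $\delta$, suppose that $l=q/p>1$. Let $v\in A_l$, let $\phi$ be a positive function on the set of balls, and assume that for all balls $B$
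\begin{equation}\label{two}
\av{w}{B}\av{v^{1-l'}}{B}^{l-1}\le C_*\qquad\text{and}\qquad
\frac{v(2B)}{w(2B)\,\phi(2B)}\le\frac{C_*}{\varphi(B)} .
\end{equation}
Then, with $C$ depending also on $C_*$ and $[v]_{A_l}$,
\[
\|\nabla u\|_{\calM^{q,\varphi}_w(B_1)}\le C\Big(\|\nabla u\|_{L^p(B_2)}
+\big\||\F|^{\frac1{p-1}}\big\|_{\calM^{q,\phi}_v(B_{10})}\Big).
\]
\end{theorem}

Since $[w]_{A_\infty}\le[w]_{A_s}$, these give Theorems 1.2 and 1.3 of \cite{DN}, with some gains. Here $\delta$ is independent of $\omega$ and $M_0$, the unweighted Morrey norm that appears there on the right of \eqref{est1} is absent, and $\phi$ need not lie in $\mathcal B_0$. One correction is necessary: the parameters listed for $\delta$ in \cite{DN} omit $\alpha$. The proof given there also produces a $\delta$ depending on $\alpha$, through an auxiliary power weight, and Remark~\ref{rem:alpha} shows that both theorems are false without this dependence.

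The main work in \cite{BPS,DN} is to approximate $\nabla u$ by a bounded gradient. This is done with three successive Dirichlet problems, which remove $\F$, freeze $z$, and freeze $x$. The last two steps use Gehring-type higher integrability, and the cases $p<2$ and $p\ge2$ are separated. We replace this chain by two observations.

First, wherever $\F$ is negligible against $\nabla u$, the solution is nearly constant. This follows from Caccioppoli's inequality and the Liouville theorem for De Giorgi classes. It needs neither a comparison function nor a passage to the limit in the equation.

Second, $u$ can then be compared directly with the solution $h$ of the fully frozen equation. We put the coefficient error on $\nabla h$, which is bounded except near the boundary. A logarithmic cutoff removes the boundary layer, and Hardy's inequality shows that this costs arbitrarily little. Higher integrability is therefore not needed.

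Together the two observations give one homogeneous inequality, \eqref{key}. The rest of the proof uses only that inequality and never returns to the equation.

Several ingredients are borrowed. The use of De Giorgi's theory on a much larger ball to control the $z$ variable is due to \cite{BPS}. Compactness appears in a different form in \cite{NP}, and deriving regularity from a Liouville property is an old principle; see \cite{GN}. Logarithmic cutoffs are a familiar companion of Hardy's inequality, although we have not seen them used in this comparison. Section~\ref{sec:gradient} consists of a standard good-$\lambda$ argument in the manner of \cite{CP,Sh,AuM,BKM}, with the stopping quantity of \cite{AcM}, followed by Campanato's iteration. The splitting in Section~\ref{sec:max} is that of \cite{ChF,DN}.

Section~\ref{sec:prelim} lists the classical results we quote and states a weighted $L^q$ estimate. Section~\ref{sec:max} gives the maximal function bound for Theorem~\ref{thm:two}. Inequality \eqref{key} is proved in Section~\ref{sec:approx}, and the theorems in Section~\ref{sec:gradient}.

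\section{Preliminaries and a weighted estimate}\label{sec:prelim}

\subsection{Weights and the maximal function}
We use the following facts from \cite[Chapter 9]{Gr}. A weight $w\in A_\infty$ is doubling, and
\begin{equation}\label{Ainf}
w(E)\le C\big(|E|/|Q|\big)^\nu w(Q)\qquad\text{for all cubes $Q$ and measurable }E\subset Q.
\end{equation}
The doubling constant, $C$ and $\nu>0$ depend only on $n$ and an upper bound for $[w]_{A_\infty}$. If $v\in A_l$ with $1<l<\infty$, then $\M$ is bounded on $L^l(dv)$, with norm controlled by $n$, $l$ and $[v]_{A_l}$ (Muckenhoupt's theorem). We also use the unweighted weak $(1,1)$ inequality for $\M$ and the elementary bound
\begin{equation}\label{avM}
\av{|h|}{B}\le2^n\,\M h(x)\qquad\text{for all }x\in B.
\end{equation}

\subsection{Classical results and the weighted $L^q$ estimate}
Let $m=\max\{p,2\}$. If a field $\ba(\xi)$ satisfies \eqref{s1}--\eqref{s2}, integration along a segment gives the usual monotonicity inequality
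\begin{equation}\label{mono}
|\xi-\xi'|^m\le C(p,\Lambda)\,(|\xi|+|\xi'|)^{m-p}\,\big(\ba(\xi)-\ba(\xi')\big)\cdot(\xi-\xi').
\end{equation}
In particular $\ba(\xi)\cdot\xi\ge c|\xi|^p$, and by the Minty--Browder theorem the equation $\dv\ba(\nabla h)=0$ is solvable in a ball for any $W^{1,p}$ boundary datum. We quote three more classical results.

\begin{itemize}
\item[(H)] \emph{Hardy's inequality} (see \cite{MMP}). With $d(x)=1-|x|$, every $\psi\in W^{1,p}_0(B_1)$ satisfies $\|\psi/d\|_{L^p(B_1)}\le C(n,p)\|\nabla\psi\|_{L^p(B_1)}$.

\item[(L)] \emph{The Lipschitz estimate} \cite{D,T,Li}. Let $\bb=\bb(\xi)$ be $C^1$ away from the origin and satisfy \eqref{s1}--\eqref{s2}. If $h\in W^{1,p}(B)$ solves $\dv\bb(\nabla h)=0$ in a ball $B$, then $|\nabla h|^p\le C(n,p,\Lambda)\av{|\nabla h|^p}{B}$ a.e.\ in $\frac12B$.

\item[(D)] \emph{The Liouville theorem for De Giorgi classes.} A bounded $U\in W^{1,p}_{loc}(\R^n)$ is constant if, for some $C_0$, both signs, and all $x\in\R^n$, $k\in\R$, $0<\rho<R$,
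\[
\int_{B_\rho(x)}|\nabla(U-k)_\pm|^p\le\frac{C_0}{(R-\rho)^p}\int_{B_R(x)}(U-k)_\pm^p .
\]
\end{itemize}
For $p\le n$, (D) is De Giorgi's H\"older estimate (\cite[Chapter 2]{LU}, \cite[Chapter 7]{Gi}) applied to $U(R\,\cdot)$ with $R\to\infty$. For $p>n$ it follows from $\int_{B_R}|\nabla U|^p\le CR^{n-p}$.

From now on $\A$ satisfies \eqref{s1}--\eqref{s3}, $u$ is a weak solution of \eqref{eq} with $|u|\le M_0$ in $B_2$, and
\[
g=|\nabla u|^p\chi_{B_2},\qquad f=|\F|^{p'}\chi_{B_2},\qquad l=q/p .
\]
On the way to Theorem~\ref{thm:morrey} we prove the following estimate.

\begin{theorem}\label{thm:Lq}
Let $q\ge p$ and $w\in A_\infty$. There is $\delta=\delta(n,p,q,\Lambda,[w]_{A_\infty})>0$ such that \eqref{small} implies
\[
\fint_{B_1}|\nabla u|^q\,dw\le C\Big(\|\nabla u\|_{L^p(B_2)}^q+\fint_{B_{3/2}}(\M f)^l\,dw\Big),
\]
where $C=C(n,p,q,\Lambda,\omega,M_0,[w]_{A_\infty})$.
\end{theorem}

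\begin{remark}
This contains the two-parameter statement \cite[Theorem 2.4]{DN}. Indeed, suppose that $\dv[\lambda^{1-p}\A(x,\lambda\theta u,\lambda\nabla u)]=\dv\F$ with $\lambda,\theta>0$. Then $\lambda\theta u$ solves \eqref{eq} with datum $(\lambda\theta)^{p-1}\F$ and field $\theta^{p-1}\A(x,z,\xi/\theta)$. This field has the same $\Lambda$, $\omega$ and $\Theta_B$, and the factor $\lambda\theta$ cancels from the estimate.
\end{remark}

\section{A two-weight estimate for the maximal function}\label{sec:max}

The datum will enter the Morrey estimates only through
\[
\calN=\sup_{y\in B_1,\ 0<r\le3}\Big(\varphi(B_r(y))\fint_{B_r(y)}(\M f)^l\,dw\Big)^{1/l}.
\]

\begin{lemma}\label{lem:max}
Under the assumptions of Theorem~\ref{thm:two}, $\calN\le C\|f\|_{\calM^{l,\phi}_v(B_{10})}$.
\end{lemma}

\begin{proof}
Let $X$ be the norm on the right, and fix $y\in B_1$ and $0<r\le3$. For $2r\le\rho\le6$, H\"older's inequality, the two conditions in \eqref{two}, and \eqref{Balpha} give
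\begin{equation}\label{tail}
\av{f}{B_\rho(y)}^l\le\frac{C_*}{w(B_\rho(y))}\int_{B_\rho(y)}f^l\,dv
\le\frac{C_*^2X^l}{\varphi(B_{\rho/2}(y))}\le\frac{CX^l}{\varphi(B_r(y))}.
\end{equation}
Since $f$ vanishes outside $B_6(y)$, the first term is bounded by the last for $\rho>6$ as well.

Let $x\in B_r(y)$. The ball $B_t(x)$ lies in $B_{2r}(y)$ if $t\le r$, and in $B_{2t}(y)$ if $t>r$. Hence
\[
\M f(x)\le\M(f\chi_{B_{2r}(y)})(x)+CX\varphi(B_r(y))^{-1/l}.
\]
Shrinking $B$ to a point in the first condition of \eqref{two} shows that $w\le C_*v$ a.e. So Muckenhoupt's theorem for $v$, followed by \eqref{tail} with $\rho=2r$, yields
\[
\int\M(f\chi_{B_{2r}(y)})^l\,dw\le C\int_{B_{2r}(y)}f^l\,dv\le CX^l\,\frac{w(B_{2r}(y))}{\varphi(B_r(y))}.
\]
As $w$ is doubling, the last two displays prove the lemma.
\end{proof}

\section{Approximating the gradient}\label{sec:approx}

The next proposition contains all that we need from the equation.

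\begin{proposition}\label{prop:key}
There is $N=N(n,p,\Lambda)$ with the following property. For each $\e>0$ there are $\delta=\delta(\e,n,p,\Lambda)>0$ and $K=K(\e,n,p,\Lambda,\omega,M_0)\ge2$ such that
\begin{equation}\label{key}
\int_{\frac34B}\big(g-N\av{g}{B}\big)_+\le\e\int_Bg+K\int_{KB}f
\end{equation}
for every ball $B$ with $KB\subset B_2$ and $\Theta_B(\A)\le\delta$.
\end{proposition}

The inequality is trivial when its last term exceeds $\int_Bg$. We first show that in the remaining case $u$ is nearly constant on $B$.

\begin{lemma}\label{lem:osc}
For each $\eta>0$ there is $K_0=K_0(\eta,n,p,\Lambda,\omega,M_0)\ge2$ such that, if $K\ge K_0$, $KB\subset B_2$ and $K\int_{KB}f\le\int_Bg$, then
\[
\fint_B\omega\big(|u-\av{u}{B}|\big)\,dx\le\eta .
\]
\end{lemma}

\begin{proof}
Testing \eqref{eq} with $\pm\zeta^p(u-k)_\pm$, where $\zeta$ is a standard cutoff, gives Caccioppoli's inequality
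\begin{equation}\label{cacc}
\int_{B_\rho(x)}|\nabla(u-k)_\pm|^p\le\frac{C_0}{(R-\rho)^p}\int_{B_R(x)}(u-k)_\pm^p+C_0\int_{B_R(x)}f
\end{equation}
for $k\in\R$, $\rho<R$ and $B_R(x)\subset B_2$, with $C_0=C_0(p,\Lambda)$. Let $B=B_r(y)$ satisfy the hypotheses with $K\ge\max\{2,2C_0\}$. Apply \eqref{cacc} to $(u+M_0)_+$ on $B\subset2B$. The last term is at most $\frac12\int_Bg$ and can be absorbed. Thus $\int_Bg\le C_1r^{n-p}$ with $C_1=C_1(n,p,\Lambda,M_0)$, and so $r^{p-n}\int_{KB}f\le C_1/K$. Consequently $U(x)=u(y+rx)$ satisfies $|U|\le M_0$ in $B_K$ and
\begin{equation}\label{caccU}
\int_{B_\rho(x)}|\nabla(U-k)_\pm|^p\le\frac{C_0}{(R-\rho)^p}\int_{B_R(x)}(U-k)_\pm^p+\frac{C_0C_1}{K}
\qquad\text{if }B_R(x)\subset B_K .
\end{equation}

Suppose the lemma fails. Then there are $K_j\to\infty$ and functions $U_j$, possibly arising from different equations, which are bounded by $M_0$, satisfy \eqref{caccU} with $K=K_j$, and have
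\begin{equation}\label{contra}
\fint_{B_1}\omega\big(|U_j-\av{U_j}{B_1}|\big)\,dx>\eta .
\end{equation}
By \eqref{caccU} they are bounded in $W^{1,p}$ on each fixed ball. A subsequence therefore converges in $L^p_{loc}$ and a.e.\ to a bounded $U_\infty\in W^{1,p}_{loc}(\R^n)$. For each $k$, the truncations $(U_j-k)_\pm$ converge to $(U_\infty-k)_\pm$ in $L^p_{loc}$, and hence weakly in $W^{1,p}_{loc}$. By lower semicontinuity $U_\infty$ satisfies the hypothesis of (D), so it is constant. The integrand in \eqref{contra} then tends to $0$ a.e.\ and is bounded by $\omega(2M_0)$, a contradiction.
\end{proof}

The second lemma is our only comparison. Its fields do not depend on $z$.

\begin{lemma}\label{lem:comp}
For each $\e>0$ there is $\eta=\eta(\e,n,p,\Lambda)\in(0,1]$ with the following property. Let $\ba(x,\xi)$ and $\bb(\xi)$ satisfy \eqref{s1}--\eqref{s2}, with $\bb$ of class $C^1$ away from the origin, and let $u\in W^{1,p}(B)$ solve $\dv\ba(x,\nabla u)=\dv\F$ in a ball $B$. Suppose that, for some function $\vartheta$,
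\[
|\ba(x,\xi)-\bb(\xi)|\le\vartheta(x)|\xi|^{p-1},\qquad\av{\vartheta}{B}\le\eta,\qquad\int_B|\F|^{p'}\le\eta\int_B|\nabla u|^p .
\]
Then there is $h\in W^{1,p}(B)$ with
\[
\|\nabla h\|^p_{L^\infty(\frac34B)}\le C(n,p,\Lambda)\av{|\nabla u|^p}{B}
\qquad\text{and}\qquad\int_{\frac34B}|\nabla u-\nabla h|^p\le\e\int_B|\nabla u|^p .
\]
\end{lemma}

\begin{proof}
If $u$ is constant, take $h=u$. Otherwise write $B=B_r(y)$. For $\lambda>0$ the statement is unchanged when $u$, $\ba$, $\bb$, $\F$ are replaced by
\[
\frac{u(y+rx)}{\lambda r},\qquad\frac{\ba(y+rx,\lambda\xi)}{\lambda^{p-1}},\qquad\frac{\bb(\lambda\xi)}{\lambda^{p-1}},\qquad\frac{\F(y+rx)}{\lambda^{p-1}} .
\]
We may thus assume that $B=B_1$ and $\|\nabla u\|_p=1$, all norms being taken over $B_1$. By \eqref{s2} we may also assume that $\vartheta\le2\Lambda$, so that $\|\vartheta\|_{p'}\le C\eta^{1/p'}$. In this proof $C$ depends only on $n,p,\Lambda$.

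Let $h$ solve $\dv\bb(\nabla h)=0$ with $\psi:=u-h\in W^{1,p}_0(B_1)$. Testing with $\psi$ gives $\|\nabla h\|_p\le C$, and so $\|\nabla\psi\|_p\le C$. By (L) on the balls $B_{d(x)}(x)$, where $d(x)=1-|x|$,
\begin{equation}\label{lip}
|\nabla h|^p\le Cd^{-n}\quad\text{a.e.\ in }B_1 .
\end{equation}
This proves the first assertion.

For $0<\kappa\le\frac13$ define
\[
\zeta=(1+\kappa\log d)_+ .
\]
This function is Lipschitz, with $0\le\zeta\le1$ and $|\nabla\zeta|\le\kappa/d$. It is at least $\frac12$ on $B_{3/4}$ and vanishes where $d\le e^{-1/\kappa}$. Put
\[
\sigma=\ba(x,\nabla u)-\bb(\nabla h)-\F,\qquad D=\big(\ba(x,\nabla u)-\ba(x,\nabla h)\big)\cdot\nabla\psi\ge0 .
\]
Then $\|\sigma\|_{p'}\le C$ and $\dv\sigma=0$. Testing the last identity with $\zeta\psi$ gives
\[
\int\zeta D=-\int\psi\,\sigma\cdot\nabla\zeta+\int\zeta\,\F\cdot\nabla\psi+\int\zeta\,\big(\bb(\nabla h)-\ba(x,\nabla h)\big)\cdot\nabla\psi .
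\]
By (H), the first term on the right is at most $\kappa\|\psi/d\|_p\|\sigma\|_{p'}\le C\kappa$. The second is at most $C\eta^{1/p'}$. On the support of $\zeta$, \eqref{lip} gives $|\nabla h|^{p-1}\le Ce^{n/(\kappa p')}$, so the third is at most $Ce^{n/(\kappa p')}\|\vartheta\|_{p'}\|\nabla\psi\|_p$. Therefore
\[
\int_{B_{3/4}}D\le C\kappa+C\big(e^{n/\kappa}\eta\big)^{1/p'} .
\]
With $\eta=\kappa^{p'}e^{-n/\kappa}$ the right side is at most $C\kappa$. Now \eqref{mono} and H\"older's inequality give
\[
\int_{B_{3/4}}|\nabla\psi|^p\le C\Big(\int_{B_{3/4}}D\Big)^{\frac pm}\Big(\int_{B_1}(|\nabla u|+|\nabla h|)^p\Big)^{1-\frac pm}\le C\kappa^{p/m},
\]
which is at most $\e$ when $\kappa$ is small.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:key}]
Take $\eta$ from Lemma~\ref{lem:comp} with $2^{1-p}\e$ and $2\Lambda$ in place of $\e$ and $\Lambda$. Take $K_0$ from Lemma~\ref{lem:osc} with $\eta/(3\Lambda)$ in place of $\eta$. Set $\delta=\eta/3$ and $K=\max\{K_0,1/\eta\}$. We may assume that $K\int_{KB}f\le\int_Bg$; in particular $\int_Bf\le\eta\int_Bg$.

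Let $z=\av{u}{B}\in J\cap[-M_0,M_0]$. The fields $\ba(x,\xi)=\A(x,u(x),\xi)$ and $\bb_0(\xi)=\bar\A_B(z,\xi)$ satisfy \eqref{s1}--\eqref{s2}. Since $\bb_0$ is only known to be differentiable, we smooth it. With a standard mollifier $\varrho$ supported in $B_1$, let
\[
\bb(\xi)=\int\bb_0(\xi+t|\xi|\xi')\varrho(\xi')\,d\xi' .
\]
For small $t>0$ this field is smooth away from the origin, satisfies \eqref{s1}--\eqref{s2} with $2\Lambda$ by the chain rule, and obeys $|\bb(\xi)-\bb_0(\xi)|\le\frac\eta3|\xi|^{p-1}$. By \eqref{s3} we then have $|\ba(x,\xi)-\bb(\xi)|\le\vartheta(x)|\xi|^{p-1}$, where
\[
\vartheta(x)=\Lambda\,\omega(|u(x)-z|)+\sup_{\xi\ne0}\frac{|\A(x,z,\xi)-\bar\A_B(z,\xi)|}{|\xi|^{p-1}}+\frac\eta3 .
\]
Lemma~\ref{lem:osc} and $\Theta_B(\A)\le\delta$ show that $\av{\vartheta}{B}\le\eta$. Thus Lemma~\ref{lem:comp} applies, and \eqref{key} follows from $g\le2^{p-1}|\nabla h|^p+2^{p-1}|\nabla u-\nabla h|^p$.
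\end{proof}

\section{Level sets and gradient estimates}\label{sec:gradient}

Let $\e>0$, to be chosen below. Take $N,\delta,K$ from Proposition~\ref{prop:key}, assume \eqref{small}, and put $R_0=1/(5K)$. Then \eqref{key} holds for all balls with center in $B_{3/2}$ and radius at most $R_0$.

\subsection{A level set estimate}
Fix a half-open cube $Q_0\subset B_{3/2}$ with $\diam Q_0\le R_0$. For a dyadic subcube $Q$ of $Q_0$, let $B_Q$ be the concentric ball of radius $\diam Q$. If $\hat Q$ is the parent of $Q$, their centers are $\frac12\diam Q$ apart, so
\begin{equation}\label{nest}
Q\subset B_Q\subset\tfrac34B_{\hat Q}.
\end{equation}
With $L=K^{n+1}/\e$, define
\[
E(Q)=\av{g}{B_Q}+L\av{f}{KB_Q},\qquad G(x)=\sup_{Q\ni x}\av{g}{B_Q}\quad(x\in Q_0).
\]
For $B=B_Q$ the right side of \eqref{key} equals $\e|B_Q|E(Q)$. By Lebesgue's differentiation theorem, $g\le G$ a.e.\ in $Q_0$.

\begin{lemma}\label{lem:level}
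There is $C_2=C_2(n,[w]_{A_\infty})$ such that for all $t>E(Q_0)$,
\[
w\big(\{x\in Q_0:G>(N+1)t\}\big)\le C_2\e^\nu\,w\big(\{x\in Q_0:G+2^nL\,\M f>t\}\big).
\]
\end{lemma}

\begin{proof}
Consider the maximal dyadic subcubes $Q$ with $E(Q)>t$. They are disjoint and cover the set on the left. By \eqref{avM} they lie in the set on the right. Each such $Q$ has a parent $\hat Q$, and $E(\hat Q)\le t$. Hence \eqref{nest} and \eqref{key} on $B_{\hat Q}$ show that the function $g_Q=(g-Nt)_+\chi_{B_Q}$ satisfies
\[
\int g_Q\le\e t|B_{\hat Q}|=C(n)\,\e t|Q| .
\]
Let $x\in Q$ with $G(x)>(N+1)t$, and choose a dyadic cube $P\ni x$ with $\av{g}{B_P}>(N+1)t$. Maximality gives $P\subset Q$, so $B_P\subset B_Q$ by \eqref{nest}. Thus $\av{g_Q}{B_P}>t$, and $\M g_Q(x)>2^{-n}t$ by \eqref{avM}. The weak $(1,1)$ inequality now gives
\[
|\{x\in Q:G>(N+1)t\}|\le C(n)\,\e|Q| .
\]
Apply \eqref{Ainf} and sum over $Q$.
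\end{proof}

\subsection{Estimates in weighted $L^q$ spaces}

\begin{proof}[\bf Proof of Theorem~\ref{thm:Lq}]
Choose any $\e>0$ with
\begin{equation}\label{eps}
2^lC_2\e^\nu\le\tfrac12(N+1)^{-l}.
\end{equation}
Let $G_T=\min\{G,T\}$ for $0<T<\infty$. Multiply the inequality of Lemma~\ref{lem:level} by $lt^{l-1}$ and integrate over $(0,T)$, using the trivial bound $w(Q_0)$ when $t\le E(Q_0)$. This gives
\[
(N+1)^{-l}\fint_{Q_0}G_T^l\,dw\le E(Q_0)^l+2^lC_2\e^\nu\fint_{Q_0}\Big(G_T^l+(2^nL\,\M f)^l\Big)\,dw .
\]
By \eqref{eps}, the finite term with $G_T$ on the right can be absorbed. Let $T\to\infty$, and note that $E(Q_0)\le\av{g}{B_{Q_0}}+2^nL\inf_{Q_0}\M f$ by \eqref{avM}. We obtain
\[
\fint_{Q_0}g^l\,dw\le C\av{g}{B_{Q_0}}^l+C\fint_{Q_0}(\M f)^l\,dw .
\]
Take $Q_0$ with center $y\in B_1$ and diameter $r\le R_0$, and put $c_n=1/(2\sqrt n)$. Then $B_{c_nr}(y)\subset Q_0\subset B_r(y)\subset B_{3/2}$, and doubling gives
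\begin{equation}\label{local}
\fint_{B_{c_nr}(y)}g^l\,dw\le C\av{g}{B_r(y)}^l+C\fint_{B_r(y)}(\M f)^l\,dw .
\end{equation}
The theorem follows on covering $B_1$ by at most $C(n,R_0)$ balls $B_{c_nR_0}(y)$ with $y\in B_1$ and using doubling once more.
\end{proof}

\subsection{Estimates in weighted Morrey spaces}

\begin{proof}[\bf Proof of Theorems~\ref{thm:morrey} and \ref{thm:two}]
Let $\gamma=\alpha/l$, and fix $\tau\in(0,\frac34]$ with $(N+1)\tau^\gamma\le\frac12$. Choose $\e\le\tau^n$ satisfying \eqref{eps}. This determines $\delta=\delta(n,p,q,\Lambda,\alpha,[w]_{A_\infty})$.

Put $Y=\|g\|_{L^1}+\calN$, which we may assume finite. Fix $y\in B_1$ and write $\varphi_\rho=\varphi(B_\rho(y))$. We claim that, uniformly in $y$,
\begin{equation}\label{goal}
\frac{\varphi_s}{w(B_s(y))}\int_{B_s(y)\cap B_1}g^l\,dw\le CY^l\qquad\text{for }0<s\le2 .
\end{equation}
This gives Theorem~\ref{thm:morrey}, because $\calN\le\|\M_{B_{10}}(|\F|^{p'})\|_{\calM^{l,\varphi}_w(B_{10})}$ by definition. Together with Lemma~\ref{lem:max} it gives Theorem~\ref{thm:two}.

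We first bound the averages of $g$. Since $\tau\le\frac34$ and $\e\le\tau^n$, inequality \eqref{key} implies
\begin{equation}\label{step}
\av{g}{B_{\tau\rho}(y)}\le(N+1)\av{g}{B_\rho(y)}+C\av{f}{B_{K\rho}(y)}\qquad\text{for }0<\rho\le R_0 .
\end{equation}
By \eqref{avM}, the last average is at most $2^n\calN\varphi_{K\rho}^{-1/l}$. Fix $0<r\le R_0$ and set
\[
\Phi(\rho)=\varphi_r^{1/l}(\rho/r)^\gamma\av{g}{B_\rho(y)} .
\]
For $r\le\rho\le R_0$, condition \eqref{Balpha} bounds the factor $\varphi_r^{1/l}(\rho/r)^\gamma$ both by $C\varphi_{K\rho}^{1/l}$ and by $C\varphi_2^{1/l}\le C$. For such $\rho$, the first bound and \eqref{step} give
\[
\Phi(\tau\rho)\le\tfrac12\Phi(\rho)+C\calN,
\]
while the second gives $\Phi(\rho)\le C\|g\|_{L^1}$ if also $\rho\ge\tau R_0$. The finite number $S=\sup_{[r,R_0]}\Phi$ therefore satisfies $S\le\frac12S+CY$. In particular,
\[
\varphi_r^{1/l}\av{g}{B_r(y)}=\Phi(r)\le CY .
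\]
Multiplying \eqref{local} by $\varphi_{c_nr}\le C\varphi_r$ now proves \eqref{goal} for $s\le c_nR_0$.

For $c_nR_0<s\le2$ we have $w(B_3(y))\le Cw(B_s(y))$, and $B_{3/2}\subset B_3(y)$. By Theorem~\ref{thm:Lq} and \eqref{Balpha}, the left side of \eqref{goal} is then at most
\[
C\varphi_2\|g\|_{L^1}^l+C\varphi_3\fint_{B_3(y)}(\M f)^l\,dw\le CY^l .\qedhere
\]
\end{proof}

\begin{remark}\label{rem:alpha}
Meyers' example \cite{Me} shows that $\delta$ must depend on $\alpha$. Let $n=p=2$, $J=\R$, $\F=0$, $\frac12<\mu<1$, and
\[
\A(x,\xi)=\mu^2\xi+(1-\mu^2)\frac{(x\cdot\xi)\,x}{|x|^2},\qquad u(x)=x_1|x|^{\mu-1}.
\]
In polar coordinates the equation reads $r^{-1}(ru_r)_r+\mu^2r^{-2}u_{\theta\theta}=0$, and $u=r^\mu\cos\theta\in W^{1,2}(B_{10})$ is a weak solution. For every $\mu$ we may take $\Lambda=4$, $\omega=0$ and $M_0=10$, and $\Theta_B(\A)\le2(1-\mu^2)$ for all $B$.

Fix $q\ge2$, and let $w=v=1$ and $\varphi(B_r(y))=\phi(B_r(y))=r^{1-\mu}$. Since $|\nabla u|\ge\mu|x|^{\mu-1}$,
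\[
\varphi(B_r)\fint_{B_r}|\nabla u|^q\,dx\ge\mu^qr^{-(q-1)(1-\mu)}\to\infty\qquad\text{as }r\to0,
\]
whereas the right sides in Theorems~\ref{thm:morrey} and \ref{thm:two} are finite. Letting $\mu\to1$ shows that no single $\delta>0$ works for all $\alpha>0$.
\end{remark}

\end{document}
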